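\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{subthm}{Theorem}[subsection]
\newtheorem{sublem}[subthm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\aug}{aug}
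\numberwithin{equation}{section}

\begin{document}

\title{Galois structure of polynomial rings over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose a finite group $G$ acts linearly on a polynomial ring in $n$ variables. Over a field, theorems of Karagueuzian and Symonds show that only finitely many indecomposable modules occur as summands, and that the invariants are generated in degrees at most $\max\{\#G,n(\#G-1)\}$. We prove that both statements hold over $\ZZ$ if $\#G$ is cube-free. We prove that both fail over $\ZZ$ if some Sylow $p$-subgroup has order at least $p^3$ and is not cyclic of order $8$. For such $G$ there are actions with indecomposable summands of unbounded rank, and actions whose invariants need generators of degree at least $2^{2^{c\sqrt n}}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a finite group acting on a projective scheme $X$ over a ring $R$. Given a coherent $G$-sheaf $\mathcal F$ and an ample $G$-equivariant line bundle $\mathcal L$, one has a graded $RG$-module
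$$S(X,\mathcal F,\mathcal L)=\bigoplus_{t\ge0}\HH^0(X,\mathcal F\otimes\mathcal L^t).$$
Bleher and Chinburg asked in \cite[Question 1.4]{BC} when this module can be described by finitely many indecomposable modules and finitely many polynomials. Over rings of integers they produced such descriptions for tame actions. This paper is about wild actions over $\ZZ$, and above all about linear actions on projective space. Earlier work is reviewed after the results have been stated. We use the following terms from \cite{BC}.

\begin{dfn}
\label{def:poly}
A graded $RG$-module $M=\bigoplus_{t\geq 0}M_t$ is \emph{indecomposably finite} if there are finitely generated indecomposable $RG$-modules $T_1,\ldots,T_u$ such that every $M_t$ is a direct sum of copies of the $T_i$. It has a \emph{polynomial description} if, moreover, there are an integer $m>0$ and polynomials $P_{a,i}\in\QQ[t]$ such that
$$M_{a+mt}\cong\bigoplus_{i=1}^u T_i^{P_{a,i}(t)}\quad\mbox{for $0\le a<m$ and $t\gg0$}.$$
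\end{dfn}

Let $V$ be an $RG$-module which is free of rank $n>0$ over $R$, and let $S(V)=\bigoplus_t S_t(V)$ be its symmetric algebra. Thus $S(V)=S(X,\OO_X,\OO_X(1))$ for $X=\PP^{n-1}_R$. Let $\beta(V)$ be the least integer such that the $R$-algebra $S(V)^G$ is generated in degrees at most $\beta(V)$. When $R$ is a field, two fundamental theorems are available. The first, due to Karagueuzian and Symonds \cite{KS,SyCech}, says that $S(V)$ is indecomposably finite. The second, due to Symonds \cite{SyReg}, is the bound
\begin{equation}
\label{eq:bound}
\beta(V)\le\max\{\#G,\;n(\#G-1)\}.
\end{equation}

\begin{question}
\label{qu:main}
For which $G$ do these two theorems hold for all $\ZZ G$-lattices $V$?
\end{question}

The answer turns on whether $\#G$ is divisible by the cube of a prime.

\begin{thm}
\label{thm:good}
Suppose $\#G$ is cube-free, and let $V$ be a $\ZZ G$-lattice of rank $n>0$.
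\begin{enumerate}
\item[i.] The $\ZZ G$-module $S(V)$ is indecomposably finite and has a polynomial description. Every $S_t(V)$ is a summand of a direct sum of copies of the $S_j(V)$ with $j\le n(\#G-1)$.
\item[ii.] The bound $(\ref{eq:bound})$ holds.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thm:bad}
Suppose that for some prime $p$, a Sylow $p$-subgroup of $G$ has order at least $p^3$ and is not cyclic of order $8$.
\begin{enumerate}
\item[i.] There is a $\ZZ G$-lattice $V$ such that for every $d\geq1$, every direct sum decomposition of $S_d(V)$ has a summand of rank greater than $d$.
\item[ii.] There is a constant $c>0$ such that for all large $n$ there is a $\ZZ G$-lattice $V$ of rank $n$ with
$$\beta(V)\ge 2^{2^{c\sqrt n}}.$$
\end{enumerate}
\end{thm}

Adding a copy of $\ZZ G$ makes these lattices faithful. For a non-cyclic group of order $8$, the lattice in part (i) can be taken of rank $16$. This gives an action on $X=\PP^{15}_\ZZ$ such that $S(X,\OO_X,\OO_X(r))$ is not indecomposably finite for any $r>0$, although the corresponding module is indecomposably finite on each fiber of $X$.

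\begin{cor}
\label{cor:class}
Suppose the Sylow $2$-subgroups of $G$ are not cyclic of order $8$. The following are equivalent:
\begin{enumerate}
\item[a.] $\#G$ is cube-free;
\item[b.] $S(V)$ is indecomposably finite for all $\ZZ G$-lattices $V$;
\item[c.] $S(V)$ has a polynomial description for all $\ZZ G$-lattices $V$;
\item[d.] the bound $(\ref{eq:bound})$ holds for all $\ZZ G$-lattices $V$;
\item[e.] $\beta(V)$ is bounded by a polynomial in the rank of the $\ZZ G$-lattice $V$.
\end{enumerate}
\end{cor}

One case of Question \ref{qu:main} is not decided here, namely that in which $\#G$ is $8$ times an odd cube-free number and the Sylow $2$-subgroups are cyclic.

For groups of cube-free order we can also treat arbitrary flat sheaves. A subscript $p$ on $X$, $\mathcal F$ or $\mathcal L$ denotes restriction to the fiber over $p$.

\begin{thm}
\label{thm:fibers}
Suppose $R=\ZZ$, that $\#G$ is cube-free, and that $\mathcal F$ is flat over $\ZZ$. Then $S(X,\mathcal F,\mathcal L)$ is indecomposably finite if and only if the $\FF_pG$-module $S(X_p,\mathcal F_p,\mathcal L_p)$ is indecomposably finite for each prime $p$ dividing $\#G$.
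\end{thm}

No tameness is assumed. The conclusion is false for every group as in Theorem \ref{thm:bad}.

The paper is arranged as follows. In \S\ref{s:prelim} we collect the results we quote. In \S\ref{s:good} we prove Theorems \ref{thm:good} and \ref{thm:fibers}. For a group of order $p^2$, the only obstruction to lifting a splitting from characteristic $p$ comes from summands of rank prime to $p$. We control these summands by averaging translations of affine space over the group. The average has integral coefficients, although it involves a division by $p^2$. In \S\ref{s:bad} we reduce Theorem \ref{thm:bad} to the existence of what we call rigid systems. These allow one to recover the kernel of any matrix of linear forms over $\FF_p$ from a module of integral covariants. Rigid systems are constructed in \S\ref{s:rigid}.

We close the introduction with the literature closest to these results.

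The arithmetic theorem of Bleher and Chinburg is \cite[Thm. 1.7]{BC}, in which tameness makes the graded pieces of large degree projective. They also give in \cite[\S3.3]{BC} an example over a Dedekind ring which is not indecomposably finite. That example depends on an infinite class group, whereas the obstruction in Theorem \ref{thm:bad}(i) is $p$-adic. Mundelius \cite{Mu} proved (\ref{eq:bound}) over any Noetherian domain under the hypothesis that $S(V)^G$ is Cohen--Macaulay. Theorem \ref{thm:good} removes this hypothesis over $\ZZ$ for groups of cube-free order, and Theorem \ref{thm:bad} shows that it cannot be removed in general.

There are only finitely many indecomposable $\ZZ G$-lattices precisely when each Sylow $p$-subgroup is cyclic of order at most $p^2$ (see \cite{Jo} and \cite[\S33]{CR}). For such groups indecomposable finiteness is automatic. Theorem \ref{thm:good} also covers $\ZZ/p\times\ZZ/p$, whose $p$-adic lattices are of wild representation type for odd $p$ \cite{Di}.

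Several tools come from earlier work. The multiplicity modules in \S\ref{s:good} are integral versions of those of Symonds \cite{SyMod}. The tensor decomposition (\ref{eq:tensor}) is taken from \cite{SyCech}, and the passage from finiteness to recurrences for the graded pieces is modeled on \cite{SyStr}. The special role of summands of rank prime to $p$, and its relation to traces and almost split sequences, goes back to Benson and Carlson \cite{BeC} and, for lattices, to Carlson and Jones \cite{CJ}. The double exponential in Theorem \ref{thm:bad} comes from Koh's version \cite{Ko} of the ideals of Mayr and Meyer \cite{MM}.

\section{Preliminaries}
\label{s:prelim}

A lattice is a module which is finitely generated and free over the coefficient ring, and $L^*$ denotes the dual of $L$. We write $\add(T)$ for the class of direct summands of finite direct sums of copies of $T$. The transfer from a subgroup $Q$ to a group $P$ is $\Tr_Q^P$, and $\Tr_P=\Tr_1^P$. The trace of an endomorphism is denoted by $\tr$.

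\begin{thm}[Symonds]
\label{thm:symonds}
Let $k$ be a field and $W$ a $kG$-module of dimension $n$. Let $f_1,\ldots,f_n\in S(W)^G$ be a homogeneous system of parameters, of degrees $d_1,\ldots,d_n$. For $t>\sum_i(d_i-1)$, the map $\bigoplus_iS_{t-d_i}(W)\to S_t(W)$ given by multiplication by the $f_i$ is a split surjection of $kG$-modules.
\end{thm}

Indeed, for each finite dimensional $N$ the module $\Hom_{kG}(N,S(W))$ has regularity at most $0$, by \cite[4.2]{SyCech} and \cite[\S4]{SyMod}. By \cite[Prop. 2.1]{SyReg} it is therefore generated over $k[f_1,\ldots,f_n]$ in degrees at most $\sum_i(d_i-1)$. One applies this to the identity map of $N=S_t(W)$.

The next result is a case of Jacobinski's cancellation theorem (see \cite{Ja} and \cite[\S51]{CR}). The hypothesis on multiplicities implies the Eichler condition.

\begin{thm}[Jacobinski]
\label{thm:jac}
Let $L$, $L'$ and $T$ be $\ZZ G$-lattices with $T\in\add(L)$ and $L\oplus T\cong L'\oplus T$. If no simple $\QQ G$-module has multiplicity exactly one in $\QQ\otimes L$, then $L\cong L'$.
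\end{thm}

For the following, see \cite{Ko} and \cite[1.8]{MP}.

\begin{thm}[Koh]
\label{thm:koh}
For each $r\ge1$ and each field, there is an ideal in a polynomial ring in $22r-1$ variables which is generated by $22r-2$ forms of degree at most $2$ and has a minimal first syzygy of degree at least $2^{2^{r-1}}$.
\end{thm}

We also need a standard local-global argument, due to Jones \cite{Jo}.

\begin{lemma}
\label{lem:global}
Let $\mathcal C$ be a class of $\ZZ G$-lattices which is closed under summands. Suppose that for each $p\mid\#G$, only finitely many indecomposable $\ZZ_pG$-lattices occur as summands of the $\ZZ_p\otimes L$ with $L\in\mathcal C$. Then $\mathcal C$ contains only finitely many indecomposable lattices up to isomorphism. This applies in particular to $\mathcal C=\add(T)$.
\end{lemma}

\begin{proof}
We may assume $G\ne1$. Let $\mu(L)\in\NN^s$ list the multiplicities of the local indecomposables in the $\ZZ_p\otimes L$, for $p\mid\#G$. If $\mu(L)\le\mu(L')$ componentwise, then $L'$ has a summand in the genus of $L$ by \cite[\S31]{CR}. So distinct values of $\mu$ on indecomposable lattices are incomparable. By Dickson's Lemma there are finitely many such values. Hence the indecomposable lattices in $\mathcal C$ have bounded rank, and the Jordan--Zassenhaus Theorem applies.
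\end{proof}

\section{Groups of cube-free order}
\label{s:good}

In this section we prove Theorems \ref{thm:good} and \ref{thm:fibers}. Let $p$ be a prime, let $k$ be an algebraic closure of $\FF_p$, and let $\OO$ be the ring of Witt vectors of $k$. Throughout, $P$ is a group whose order divides $p^2$. The Krull--Schmidt Theorem holds for $\OO P$-lattices.

\subsection{Sequences which split modulo $p$}
\label{ss:split}

For an $\OO P$-lattice $L$, the dual of the lattice $\Tr_PL$ is $(\#P)^{-1}(L^*)^P$. Hence evaluation gives a perfect pairing
\begin{equation}
\label{eq:tate}
L^P/\Tr_PL\;\times\;(L^*)^P/\Tr_PL^*\longrightarrow\OO/(\#P).
\end{equation}
Take $L=\Hom_\OO(M,M')$. We find that an $\OO P$-homomorphism $f:M\to M'$ factors through a projective module if and only if $\tr(f'f)\in(\#P)\OO$ for all $\OO P$-homomorphisms $f':M'\to M$.

We call an indecomposable $\OO P$-lattice of rank prime to $p$ a \emph{$p'$-lattice}. Modulo $p$, an endomorphism of an indecomposable lattice $M$ is a scalar plus a nilpotent. So its trace is a unit exactly when it is an automorphism and $M$ is a $p'$-lattice. This proves:

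\begin{sublem}
\label{lem:trace}
Suppose $\#P=p^2$ and $M$ is indecomposable. Let $f:M\to L$ $($resp. $f:L\to M)$ be a homomorphism of $\OO P$-lattices. Then $pf$ factors through a projective module unless $M$ is a $p'$-lattice and $f$ is a split injection $($resp. a split surjection$)$. In that case it does not.
\end{sublem}

For indecomposable $M$, let $\sigma_M(L)$ be the quotient of $\Hom_{\OO P}(M,L)$ by the submodule of maps which are not split injections. This is an additive functor to $k$-vector spaces, and $\dim\sigma_M(L)$ is the multiplicity of $M$ in $L$. A homomorphism of lattices is a split surjection if it becomes surjective under every $\sigma_M$.

\begin{sublem}
\label{lem:lift}
Let $0\to L'\to L\to L''\to0$ be an exact sequence of $\OO P$-lattices which splits modulo $p$. If $\#P\le p$, the sequence splits. If $\#P=p^2$, it splits under either of the following hypotheses:
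\begin{enumerate}
\item[i.] $\sigma_M(L)\to\sigma_M(L'')$ is surjective for all $p'$-lattices $M$;
\item[ii.] $\sigma_M(L')\to\sigma_M(L)$ is injective for all $p'$-lattices $M$.
\end{enumerate}
\end{sublem}

\begin{proof}
The class of the sequence maps to zero in $\Ext^1_{\OO P}(L'',L'/pL')$, so it equals $pe$ for some $e\in\Ext^1_{\OO P}(L'',L')$. This group is killed by $\#P$, which settles the first case. Suppose $\#P=p^2$, and let $M$ be indecomposable of rank divisible by $p$. For every $f:M\to L''$ we have $f^*(pe)=(pf)^*e=0$ by Lemma \ref{lem:trace}, so $f$ lifts to $L$. Thus (i) implies that $L\to L''$ is surjective under every $\sigma_M$. Case (ii) follows by duality, since $\sigma_{M^*}(L^*)$ is dual to $\sigma_M(L)$.
\end{proof}

\subsection{Multiplicities in a polynomial ring}
\label{ss:mult}

Suppose $\#P=p^2$. Let $W$ be an $\OO P$-lattice of rank $n$, and put $S=S(W)$. Then $\sigma_M(S)=\bigoplus_t\sigma_M(S_t)$ is a graded $S^P$-module killed by $p$.

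\begin{subthm}
\label{thm:free}
There are $r\le n$ and $f_1,\ldots,f_r\in S^P$ of degree $p^2$ such that, for every $p'$-lattice $M$, the module $\sigma_M(S)$ is free over the polynomial ring $k[f_1,\ldots,f_r]$, with a finite basis in degrees at most $n(p^2-1)$.
\end{subthm}

\begin{proof}
By a \emph{proper transfer} we mean a sum of elements $\Tr_Q^P(h)$ with $Q\neq P$ and $h\in S^Q$.

\smallskip
\emph{Step 1: Choice of parameters.}
Let $Z$ be the space of $P$-fixed vectors in $W^*/pW^*$. Define
$$Y=\{y\in W^P:\ py\in\Tr_PW\},$$
and let $Z_0\subset Z$ be the subspace on which $Y$ vanishes. Put $r=\dim Z_0$ and $s=\dim Z$. Choose $y_1,\ldots,y_s\in W$ which give coordinates on $Z$, with $y_{r+1},\ldots,y_s\in Y$. Then $y_1,\ldots,y_r$ are coordinates on $Z_0$. Define
$$f_i=\prod_{g\in P}gy_i\quad(i\le r),\qquad f_i=y_i\quad(r<i\le s).$$

Let $x_1,\ldots,x_{n-s}$ be a basis of the subspace of $W/pW$ vanishing on $Z$. This subspace is $P$-stable and contains all $gy_i-y_i$. So modulo $p$, each $f_i$ is a monic polynomial in $y_i$ with coefficients in $k[x_1,\ldots,x_{n-s}]$. Let $U\subset S/pS$ be spanned by the monomials whose degree in $y_i$ is less than $\deg f_i$ for all $i\leq s$. Then $U$ is $P$-stable and
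\begin{equation}
\label{eq:tensor}
S/pS=k[f_1,\ldots,f_s]\otimes_kU.
\end{equation}
Put $S^{(j)}=S/(f_1,\ldots,f_j)$ for $0\le j\le s$. By (\ref{eq:tensor}), the sequences
\begin{equation}
\label{eq:seq}
0\to S^{(j-1)}_t\xrightarrow{\,f_j\,}S^{(j-1)}_{t+\deg f_j}\to S^{(j)}_{t+\deg f_j}\to0
\end{equation}
are exact sequences of lattices which split modulo $p$.

The proper transfers of degree $p^2$ have no common zero in $W^*/pW^*$ outside $Z$. To see this, let $v$ have stabilizer $Q\ne P$. The points in the orbit of $v$ are pairwise non-proportional, since $P$ is a $p$-group. So there is a form $h$ of degree $[P:Q]$ which is $1$ at $v$ and $0$ on the rest of the orbit. Then $\Tr_Q^P(\prod_{g\in Q}gh)$ is $1$ at $v$. The common zero locus of $f_1,\ldots,f_s$ has dimension $n-s$ and meets $Z$ only in $0$. We may therefore choose proper transfers $f_{s+1},\ldots,f_n$ of degree $p^2$ such that $f_1,\ldots,f_n$ is a system of parameters modulo $p$.

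Let $M$ be a $p'$-lattice. An endomorphism of $M$ which is a sum of transfers from proper subgroups has trace divisible by $p$, and so is not an automorphism. Hence proper transfers annihilate each $\sigma_M(S^{(j)})$. So do the elements of $Y$, by Lemma \ref{lem:trace}. In particular $f_{r+1},\ldots,f_n$ act as zero, and $\sigma_M(S)$ is finitely generated over $k[f_1,\ldots,f_r]$.

\smallskip
\emph{Step 2: For $t>n(p^2-1)$ and $r\le j\le s$, no $p'$-lattice is a summand of $S^{(j)}_t$.}
By Theorem \ref{thm:symonds} and (\ref{eq:tensor}), the identity map of $S^{(s)}_t/pS^{(s)}_t$ has the form $\sum_{i>s}f_i\rho_i$, where the $\rho_i$ are $kP$-homomorphisms. It is thus a sum of transfers from proper subgroups. Consequently every idempotent endomorphism has trace zero in $k$, and every summand has dimension divisible by $p$. This is the case $j=s$.

Suppose the assertion holds for some $j>r$. By Lemma \ref{lem:lift}(i), the sequence (\ref{eq:seq}) splits, so $f_j$ is injective on $\sigma_M(S^{(j-1)}_t)$. As $f_j$ acts as zero, this space vanishes. Step 2 follows by descending induction.

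\smallskip
\emph{Step 3: Averaged translations.}
Let $v\in Z_0$. We claim that $v$ has a lift $\tilde v\in W^*$ with
\begin{equation}
\label{eq:goodlift}
\Tr_P\tilde v\in p^2W^*.
\end{equation}
For any lift we have $\Tr_P\tilde v=pw$ with $w\in(W^*)^P$, because $v$ is fixed. For $y\in Y$ we have $w(y)=p\,\tilde v(y)\in p^2\OO$. Thus $w$ is orthogonal under (\ref{eq:tate}) to the elements killed by $p$. It follows that $w=pw'+\Tr_Pw''$ for some $w',w''\in W^*$. Replacing $\tilde v$ by $\tilde v-pw''$ gives (\ref{eq:goodlift}).

For $w\in W^*$, let $T_w$ be the $\OO$-algebra automorphism of $S$ sending $\ell\in W$ to $\ell+w(\ell)$. Write $T_w=\sum_j\partial_w^{[j]}$, where the divided derivative $\partial_w^{[j]}$ lowers degrees by $j$. We have $gT_wg^{-1}=T_{gw}$. So the operator
$$\mathcal T=\frac1{p^2}\sum_{g\in P}T_{g\tilde v}$$
on $S[1/p]$ commutes with $P$. Write $g\tilde v=\tilde v+pc_g$. By (\ref{eq:goodlift}), $\sum_gc_g=pc$ for some $c\in W^*$. Therefore
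\begin{equation}
\label{eq:average}
\mathcal T=T_{\tilde v}\circ\Bigl(1+\partial_c^{[1]}+\sum_{j\ge2}p^{j-2}\sum_{g\in P}\partial_{c_g}^{[j]}\Bigr).
\end{equation}
This shows that $\mathcal T$ preserves $S$. Since $\mathcal T-1$ lowers degrees, $\mathcal T$ is an automorphism of the ungraded $\OO P$-module $S$.

Modulo $p$, the second factor in (\ref{eq:average}) only involves $\partial^{[j]}$ with $j\le2$. So it commutes with multiplication by $p^2$-th powers. Put $u_i=f_i^{p^2}$ and $a_i=\tilde v(y_i)$ for $i\le r$. As $v$ is fixed by $P$, we obtain the congruence of $\OO P$-endomorphisms
$$\mathcal T\circ u_i\equiv\Bigl(\prod_{g\in P}(gy_i+a_i)\Bigr)^{p^2}\circ\mathcal T\pmod p.$$
Every non-empty proper subset of $P$ has a proper stabilizer under left translation. Hence $\prod_g(gy_i+a_i)$ differs from $f_i+a_i^{p^2}$ by a proper transfer. On $\sigma_M(S)$ we therefore have
\begin{equation}
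\label{eq:semilinear}
\mathcal T\circ u_i=(u_i+a_i^{p^4})\circ\mathcal T\qquad(1\le i\le r).
\end{equation}

\smallskip
\emph{Step 4: Conclusion.}
As $v$ runs over $Z_0$, the residue of $(a_i^{p^4})_i$ runs over $k^r$. By (\ref{eq:semilinear}), the finitely generated $k[u_1,\ldots,u_r]$-module $\sigma_M(S)$ has fibers of the same dimension at all closed points. It is thus projective, and being graded it is free. Hence $\sigma_M(S)$ is also free over $k[f_1,\ldots,f_r]$.

This holds for all $p'$-lattices $M$. By Lemma \ref{lem:lift}(ii) and induction on $j\le r$, the sequences (\ref{eq:seq}) split and
$$\sigma_M(S^{(j)})=\sigma_M(S)/(f_1,\ldots,f_j)\sigma_M(S).$$
For $j=r$, Step 2 now bounds the degrees of a basis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:good}}
\label{ss:proofgood}

Put $m=\#G$.

\begin{sublem}
\label{lem:local}
Suppose $p^3\nmid m$. Let $W$ be an $\OO G$-lattice of rank $n>0$ and put $S=S(W)$. For $t>n(m-1)$, multiplication $S_m^G\otimes S_{t-m}\to S_t$ is a split surjection of $\OO G$-lattices.
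\end{sublem}

\begin{proof}
Norms of general linear forms give $F_1,\ldots,F_n\in S^G_m$ which form a system of parameters modulo $p$ (Dade's construction, \cite[Prop. 3.5.2]{DK}). By Theorem \ref{thm:symonds}, the map $(F_1,\ldots,F_n):S_{t-m}^n\to S_t$ is surjective and splits modulo $p$. It suffices to split it over a Sylow $p$-subgroup $P$. By Lemma \ref{lem:lift} we may assume $\#P=p^2$, and we need only show that
\begin{equation}
\label{eq:gen}
\sigma_M(S_t)=\sum_iF_i\,\sigma_M(S_{t-m})
\end{equation}
for each $p'$-lattice $M$.

By Theorem \ref{thm:free}, $\sigma_M(S)$ is zero or Cohen--Macaulay of dimension $r$. Its Hilbert series is $h(z)/(1-z^{p^2})^r$ with $\deg h\le n(p^2-1)$. It is finitely generated over $k[F_1,\ldots,F_n]$, so $r$ general linear combinations of the $F_i$ form a regular sequence on it. The quotient by this sequence has Hilbert series $h(z)(1-z^m)^r/(1-z^{p^2})^r$. This is a polynomial of degree at most
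$$n(p^2-1)+r(m-p^2)\le n(m-1),$$
which proves (\ref{eq:gen}).
\end{proof}

Now let $m$ be cube-free and put $S=S(V)$. Invariants and modules of homomorphisms commute with the flat base change $\ZZ\to\OO$. Applying Lemma \ref{lem:local} at every prime $p$, we see that for $t>n(m-1)$ the map
\begin{equation}
\label{eq:mult}
S_m^G\otimes S_{t-m}\longrightarrow S_t
\end{equation}
becomes surjective under $\Hom_{\ZZ G}(S_t,-)$. It is therefore a split surjection of $\ZZ G$-lattices. Taking invariants gives $S_t^G=S_m^GS_{t-m}^G$, which proves part (ii) of the Theorem. By induction, every $S_t$ lies in $\add(\bigoplus_{j\le n(m-1)}S_j)$. So $S$ is indecomposably finite by Lemma \ref{lem:global}.

It remains to find a polynomial description. If $n=1$, then $S_t$ depends only on the parity of $t$, so we assume $n\ge2$. Fix $0\le a<m$ and put $L_t=S_{a+mt}$. By (\ref{eq:mult}), the classes $\add(L_t)$ are eventually decreasing. They contain finitely many indecomposables, so they are equal to a fixed class $\mathcal C$ for large $t$. Let $T_1,\ldots,T_u$ be the indecomposables in $\mathcal C$ and let $T$ be their direct sum. Let $K$ be the Grothendieck group of $\mathcal C$ with respect to direct sums.

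Let $\phi_1,\ldots,\phi_s$ be a basis of $S^G_m$. The module $\Hom_{\ZZ G}(T,S)$ is finitely generated over $\ZZ[\phi_1,\ldots,\phi_s]$, so its Koszul complex is exact in large degrees. For large $t$, the degree $a+mt$ part of the Koszul complex of $S$ has its terms in $\add(T)$ and becomes exact under $\Hom_{\ZZ G}(T,-)$. It is therefore split exact, and
$$\sum_{j=0}^s(-1)^j\binom sj[L_{t-j}]=0\quad\mbox{in $K$}.$$
Hence there are $\kappa_j\in K$ with $[L_t]=\sum_{j<s}\binom tj\kappa_j$ for large $t$.

For each element in the image of the map $\NN^u\to K$ defined by the $[T_i]$, choose the lexicographically least preimage. These preimages form a subset of $\NN^u$ which is closed under decreasing coordinates. It is thus a finite union of sets $b+\NN^I$ with $I\subset\{1,\ldots,u\}$. The map to $K$ is injective on such a set, so the $[T_i]$ with $i\in I$ are linearly independent.

Fix one such set, and let $[b]\in K$ be the image of $b$. The image of $[L_t]-[b]$ in $K/\sum_{i\in I}\ZZ[T_i]$ has polynomial coordinates in the free part and periodic coordinates in the torsion part. So the set of $t$ for which it vanishes is eventually periodic. On this set the coefficients of the $[T_i]$ in $[L_t]-[b]$ are polynomials in $t$, and these are eventually of constant sign. It follows that on each residue class of $t$ modulo a suitable integer, there are polynomials $P_i$, with values in $\NN$ for large $t$ in the class, such that
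$$[L_t]=\Bigl[\bigoplus_iT_i^{P_i(t)}\Bigr]\quad\mbox{in $K$}.$$

The two lattices become isomorphic after adding an object of $\mathcal C=\add(L_t)$. To cancel it, we check the hypothesis of Theorem \ref{thm:jac}. A simple constituent of $\QQ\otimes L_t$ also occurs as a submodule $E$ of $\QQ\otimes L_{t-1}$. Since $n\ge2$ we have $s\ge2$. Moreover $\phi_1E\ne\phi_2E$, for otherwise the non-constant rational function $\phi_1/\phi_2$ would be algebraic over $\QQ$. So $E$ occurs at least twice in $\QQ\otimes L_t$. This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:fibers}}
\label{ss:fibers}

The modules $L_t=\HH^0(X,\mathcal F\otimes\mathcal L^t)$ are lattices. For large $t$ and all $p\mid\#G$, the reduction $L_t/pL_t$ is the corresponding module for $X_p$. Necessity is now clear.

For sufficiency, fix $p\mid\#G$ and a Sylow $p$-subgroup $P$. Let $M$ be a non-projective indecomposable summand of some $\OO\otimes L_t$ as an $\OO P$-lattice. By hypothesis $M/pM\in\add(\overline T)$, where $\overline T$ is a fixed finite dimensional $kP$-module. Let $0\to\Omega M\to F\to M\to0$ be a projective cover. Its pullback along multiplication by $p$ is
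\begin{equation}
\label{eq:AR}
0\to\Omega M\to E\to M\to0,\qquad E=\ker(F\to M/pM).
\end{equation}
By Schanuel's Lemma, the indecomposable summands of $E$ belong to a finite set which depends only on $\overline T$.

If $p\cdot\mathrm{id}_M$ factors through a projective module, then (\ref{eq:AR}) splits and $M$ is in this finite set. Otherwise $\#P=p^2$ and $M$ is a $p'$-lattice. By Lemma \ref{lem:trace}, a map to $M$ then lifts to $E$ precisely when it is not a split surjection. So (\ref{eq:AR}) is an almost split sequence, and $M$ is the target of an irreducible map from a member of the finite set. The Auslander--Reiten quiver of $\OO P$-lattices is locally finite \cite{RS}. Hence there are finitely many possibilities for $M$.

Every $\OO G$-lattice is a summand of the lattice induced from its restriction to $P$. So the $\OO\otimes L_t$ involve finitely many indecomposable $\OO G$-lattices. Non-isomorphic indecomposable $\ZZ_pG$-lattices have no common summand after extension to $\OO$, because a map between them, followed by a map back, is nilpotent modulo $p$, and this persists under $\OO$-linear combinations. Thus the $\ZZ_p\otimes L_t$ involve finitely many indecomposables. We conclude by Lemma \ref{lem:global}. \qed

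\section{Groups of order divisible by a cube: reduction to rigid systems}
\label{s:bad}

From now on $P$ is a $p$-group of order at least $p^3$ which is not cyclic of order $8$. For $m\geq2$ we put $A=\FF_p[t_1,\ldots,t_m]$.

\begin{dfn}
\label{def:rigid}
A \emph{rigid system of length $m$} consists of a $\ZZ P$-lattice $W$, elements $y_1,\ldots,y_m\in W^P$, and a graded ring homomorphism $\epsilon:S(W)\to A$ with $\epsilon(y_j)=t_j$. These must satisfy the following condition. For each $\ZZ P$-homomorphism $\phi:W\to S(W)$ there is $f_\phi\in A$ such that
$$\epsilon(\phi(y_j))=f_\phi\,t_j\qquad(1\le j\le m).$$
\end{dfn}

The element $f_\phi$ is unique and additive in $\phi$, and $f_{h\phi}=\epsilon(h)f_\phi$ for $h\in S(W)^P$. If $\iota:W\to S(W)$ is the inclusion, then $f_\iota=1$.

\begin{thm}
\label{thm:rigid}
For each $m\ge2$ there is a rigid system of length $m$ with $\rank W\le mp^2\,\#P$.
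\end{thm}

This is proved in \S\ref{s:rigid}. Here we deduce Theorem \ref{thm:bad}, taking $P$ to be a Sylow $p$-subgroup of $G$. Corollary \ref{cor:class} is immediate from Theorems \ref{thm:good} and \ref{thm:bad}.

\subsection{Proof of part (i) of Theorem \ref{thm:bad}}

Take a rigid system of length $2$, and let $V=\Ind_P^GW$. For a $\ZZ P$-lattice $L$, evaluation at $y_1$ and $y_2$ defines a representation of the Kronecker quiver over $\FF_p$,
$$\Phi(L)=\bigl(\FF_p\otimes\Hom_{\ZZ P}(W,L)\rightrightarrows\FF_p\otimes L^P\bigr).$$
The functor $\Phi$ is additive. Let $\Pi_d=(A_{d-1}\rightrightarrows A_d)$, with the maps given by $t_1$ and $t_2$. This is the standard indecomposable representation of dimension $(d,d+1)$.

The maps $f\mapsto f(y_1,y_2)\iota$ and $f\mapsto f(y_1,y_2)$ define a morphism $\Pi_d\to\Phi(S_d(W))$. The maps $\phi\mapsto f_\phi$ and $\epsilon$ define a left inverse. Since $W$ is a $\ZZ P$-summand of $V$, it follows that $\Pi_d$ is a summand of $\Phi(S_d(V))$. Suppose $S_d(V)=\bigoplus_iL_i$. By the Krull--Schmidt Theorem for quiver representations, $\Pi_d$ is a summand of some $\Phi(L_i)$. Then $\rank L_i\ge d+1$. \qed

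\subsection{Proof of part (ii) of Theorem \ref{thm:bad}}

\begin{sublem}
\label{lem:kernel}
Let $\Theta$ be a matrix of linear forms in $A$ with $b$ columns. There is a $\ZZ G$-lattice $U$ of rank at most $(b+1)mp^2\,\#G$ such that $\ker\Theta\subset A^b$ is generated by vectors whose entries have degree at most $\beta(U)-2$.
\end{sublem}

\begin{proof}
Take a rigid system of length $m$ as in Theorem \ref{thm:rigid}. Write the entries of $\Theta$ as $\sum_j\theta_{lij}t_j$ with $\theta_{lij}\in\ZZ$, where $l$ indexes the rows. Let $y_j^{(i)}$ denote $y_j$ in the $i$-th summand of $W^b$, and define
$$w_l=\sum_{i,j}\theta_{lij}\,y_j^{(i)},\qquad N=W^b+\sum_l\ZZ\,\frac{w_l}p\;\subset\;\QQ\otimes W^b.$$
The $w_l$ are invariant, so $N$ is a $\ZZ P$-lattice. A homomorphism $N\to S(W)$ amounts to a tuple $(\phi_1,\ldots,\phi_b)$ of homomorphisms $W\to S(W)$ such that $\sum_{i,j}\theta_{lij}\phi_i(y_j)\in pS(W)$ for all $l$. Applying $\epsilon$ shows that $(f_{\phi_1},\ldots,f_{\phi_b})\in\ker\Theta$. Conversely, given $(f_1,\ldots,f_b)\in\ker\Theta$, lift the $f_i$ to integral polynomials $\tilde f_i$. Then the maps $\phi_i=\tilde f_i(y_1,\ldots,y_m)\iota$ form such a tuple.

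Put $V=\Ind_P^GW$ and $N'=\Ind_P^GN$. Using the projection $S(V)\to S(W)$, we obtain surjections
$$\Hom_{\ZZ G}(N',S(V))=\Hom_{\ZZ P}(N,S(V))\longrightarrow\Hom_{\ZZ P}(N,S(W))\longrightarrow\ker\Theta.$$
Their composite lowers degrees by one, and is semilinear over the ring homomorphism $S(V)^G\to A$.

Let $U=V\oplus N'^*$. The ring $S(U)^G$ is bigraded, and its part of degree one in $N'^*$ is $\Hom_{\ZZ G}(N',S(V))$. This module is therefore generated over $S(V)^G$ in degrees at most $\beta(U)-1$. The Lemma follows.
\end{proof}

Let $q_1,\ldots,q_s\in\FF_p[t_1,\ldots,t_{m-1}]$ generate the ideal in Theorem \ref{thm:koh}, so that $m=22r$ and $s=22r-2$. Write $q_i=\sum_{j<m}t_j\ell_{ij}$ with $\deg\ell_{ij}\le1$. Replace each constant $\ell_{ij}$ by $\ell_{ij}t_m$. Let $\Theta$ be the matrix of the system
$$t_mg_j=\sum_i\ell_{ij}h_i\quad(j<m),\qquad\sum_{j<m}t_jg_j=0$$
in the unknowns $h_1,\ldots,h_s,g_1,\ldots,g_{m-1}$. It has fewer than $44r$ columns.

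Setting $t_m=1$ and forgetting the $g_j$ maps $\ker\Theta$ to the module of syzygies of $(q_1,\ldots,q_s)$. This map is surjective, since any syzygy determines the $g_j$, and the resulting solution can be homogenized. For $U$ as in Lemma \ref{lem:kernel}, the syzygies are thus generated in degrees at most $\beta(U)$. Hence
$$\beta(U)\ge2^{2^{r-1}},\qquad\rank U\le1000\,p^2\,\#G\,r^2.$$
Adding trivial summands to $U$ does not decrease $\beta(U)$. Given $n$, we take $r$ as large as this rank estimate allows. \qed

\section{Construction of rigid systems}
\label{s:rigid}

We prove Theorem \ref{thm:rigid}, treating non-cyclic and cyclic groups separately. In this section $k=\FF_p$.

\subsection{Non-cyclic groups}
\label{ss:noncyclic}

Choose a normal subgroup $Q$ of $P$ with $E=P/Q\cong\ZZ/p\times\ZZ/p$. Since $\#P\ge p^3$, the order of $Q$ is divisible by $p$.

Let $\Omega^j$ be the $j$-th syzygy of $k$ in a minimal free resolution over $kE$, with $\Omega^0=k$. This module is indecomposable, needs $j+1$ generators, and has stable endomorphism ring $k$. Put $B=\Omega^{m-2}$, let $F$ be its projective cover, and let $\overline M=F/\rad\Omega^{m-1}$. There is an exact sequence
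\begin{equation}
\label{eq:univ}
0\to k\bar y_1\oplus\cdots\oplus k\bar y_m\to\overline M\to B\to0
\end{equation}
with invariant $\bar y_j$. Its class is $\sum_j\bar y_j\otimes\xi_j$, where $\xi_1,\ldots,\xi_m$ is a basis of $\Ext^1_{kE}(B,k)$. We will use two properties.
\begin{enumerate}
\item[a.] $\End_{kE}(B)$ acts on $\Ext^1_{kE}(B,k)$ by scalars, since it acts through the stable endomorphism ring.
\item[b.] $\Tr_E\overline M=0$. Indeed $\Tr_EF$ is the socle of $\Omega^{m-1}$, and this lies in the radical because $\Omega^{m-1}$ is indecomposable and not simple.
\end{enumerate}

Embed $\overline M$ in $(kE)^s$, where $s\le mp^2$ is the dimension of its socle. Put $L=(\ZZ P)^s$, and identify $L^Q=\Tr_QL$ with $(\ZZ E)^s$. Then $\overline M\subset L^Q/pL^Q\subset L/pL$. Let $M$ be the preimage of $\overline M$ in $L^Q$. Lift the $\bar y_j$ to $y_j\in L^P$, and define
$$W_0=\sum_j\ZZ y_j+pM,\qquad W=W_0+p^2L.$$
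The rank of $W$ is $s\,\#P$. (For $p=m=2$ we have $s=2$.) The natural map $S(W)\to S(L/pL)$ has image $k[\bar y_1,\ldots,\bar y_m]$. We identify this ring with $A$ and call the map $\epsilon$.

Let $R$ be the image of $S(W)$ in $S(L)/p^2S(L)$, and put $C=A+A\overline M\subset S(L/pL)$. Multiplication by $p$ identifies $C$ with a submodule $pC$ of $S(L)/p^2S(L)$, and $R$ is the sum of $pC$ and the image of $\ZZ[y_1,\ldots,y_m]$. From this we read off three facts: $Q$ acts trivially on $R$, the group $P$ acts trivially on $pR$, and $pC$ is the set of elements of $R$ killed by $p$. There is also an exact sequence
\begin{equation}
\label{eq:push}
0\to A\to C\to A\otimes_kB\to0,
\end{equation}
whose class is given by $\sum_jt_j\xi_j$.

Let $\phi:W\to S(W)$ be a $\ZZ P$-homomorphism, and let $\phi':W\to R$ be the induced map. For $l\in L$ we have
$$\phi'(p^2\Tr_Ql)=\#Q\cdot\phi'(p^2l)\in pR.$$
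So $\phi'$ maps $p^2L^Q$ into a trivial module. Hence there is an additive map $\chi:\ZZ^s\to pR$ with $\phi'(p^2l)=\chi(\aug l)$ for $l\in L^Q$, where $\aug:(\ZZ E)^s\to\ZZ^s$ is the augmentation.

We have $\aug(y_j)\in p^2\ZZ^s$ since $y_j$ is invariant, and $\aug(M)\subset p\ZZ^s$ by (b). We may therefore define a $\ZZ E$-homomorphism
$$\psi:W_0\to R,\qquad\psi(w)=\phi'(w)-\chi(p^{-2}\aug w).$$
It vanishes on $p^2L^Q$ and agrees with $\phi'$ modulo $pR$. The map $\mu\mapsto\psi(p\mu)$ on $M$ thus factors through $\overline M$, and takes values in $pC$. It defines a $kE$-homomorphism $\theta:\overline M\to C$. As $\psi(py_j)=p\phi'(y_j)$, we have $\theta(\bar y_j)=\epsilon(\phi(y_j))\in A$.

So $\theta$ gives a morphism from (\ref{eq:univ}) to (\ref{eq:push}). Let $\theta'\in A\otimes\End_{kE}(B)$ be the induced map $B\to A\otimes B$. Comparing extension classes gives
$$\sum_j\epsilon(\phi(y_j))\,\xi_j=\theta'^*\Bigl(\sum_jt_j\xi_j\Bigr)\quad\mbox{in }A\otimes\Ext^1_{kE}(B,k).$$
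By (a), the right side is $f\sum_jt_j\xi_j$ for some $f\in A$. Since the $\xi_j$ are linearly independent, the system is rigid. \qed

\subsection{Cyclic groups}
\label{ss:cyclic}

Let $P=\langle g\rangle$ have order $p^2q$. Our hypothesis says that the power $q$ of $p$ is at least $3$. Put $x=g-1$, and consider the monic polynomials in $x$
$$\nu=\sum_{i<q}g^i,\qquad a=g^q-1=x\nu,\qquad b=\sum_{i<p^2}g^{qi}.$$
Then $\ZZ P=\ZZ[x]/(ab)$. Let $e=(p^2-1)q$ be the degree of $b$. Write $\nu=q+x\nu'$ and $b=p^2+ab'$. Modulo $p$ we have
$$\nu\equiv x^{q-1},\quad\nu'\equiv x^{q-2},\quad a\equiv x^q,\quad b\equiv x^e,\quad b'\equiv x^{e-q}.$$
In particular, the constant terms of $\nu'$ and $b'$ are divisible by $p$.

\smallskip
\emph{The lattice.}
Let $W$ be the $\ZZ P$-module with generators $y_j,\tau_j,z_j$ for $1\le j\le m$ and $\alpha_j,\gamma_j$ for $0\le j\le m$, and with relations
\begin{gather}
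\label{eq:rel1}
xy_j=0,\qquad\nu b\,\tau_j=pq\,y_j,\qquad xz_j=py_j-b\tau_j,\\
\label{eq:rel2}
a\alpha_j=\nu(p\gamma_{j+1}-z_{j+1}),\\
\label{eq:rel3}
b\gamma_j=p(z_j+z_{j+1}+x\alpha_j-p\gamma_{j+1}).
\end{gather}
Here $z_0=-z_1$, and all symbols with index $m+1$ are zero.

Adjoin the generators in the order $y_j,\tau_j,z_j$ (for all $j$), then $\alpha_m,\gamma_m,\ldots,\alpha_0,\gamma_0$. Each new generator $w$ satisfies one relation $fw=w'$, where $f$ is a monic factor of $ab$ and $w'$ involves earlier generators. If $w'$ is killed by $ab/f$, this step forms an extension of $\ZZ[x]/(f)$ by the previous module.

We check that this is always so. It is clear for $y_j$ and $\tau_j$. By (\ref{eq:rel1}) we have $\nu(py_j-b\tau_j)=0$, which gives the condition for $z_j$. It also gives $az_j=0$, and hence $bz_j=p^2z_j$. Put $v_j=x\alpha_j-p\gamma_{j+1}+z_{j+1}$. Then (\ref{eq:rel2}) says $\nu v_j=0$, so the right side $p(z_j+v_j)$ of (\ref{eq:rel3}) is killed by $a$. Finally,
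$$b\nu(p\gamma_{j+1}-z_{j+1})=\nu\bigl(p^2(z_{j+1}+v_{j+1})-p^2z_{j+1}\bigr)=0.$$
Thus $W$ is a lattice, with basis the elements $x^iw$ for $i<\deg f$. Its rank is $(2m+1)\#P+m\le mp^2\,\#P$.

\smallskip
\emph{Reduction modulo $p^2$.}
Let $\overline W=W/(p^2W+\sum_j\ZZ P\tau_j)$. It is free over $\ZZ/p^2$ on the $y_j$, the $z_j$, the $x^i\alpha_j$ with $i<q$, and the $x^i\gamma_j$ with $i<e$. Put $u_j=z_j+z_{j+1}$. Then $u_0=0$, while $u_1,\ldots,u_m$ and $z_1,\ldots,z_m$ are bases of the same module. Since $p\nu'y_j\in p^2W$, the relations in $\overline W$ are
\begin{equation}
\label{eq:relbar}
xy_j=0,\quad xz_j=py_j,\quad a\alpha_j=p\nu\gamma_{j+1}-qz_{j+1},\quad b\gamma_j=p(u_j+x\alpha_j).
\end{equation}

Let $B$ be the quotient of $\overline W$ by the span of the $y_j$. As a $\ZZ/p^2$-module we identify it with the span of the remaining basis elements. With $\tilde A=(\ZZ/p^2)[y_1,\ldots,y_m]$, we have
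$$S(\overline W)=\bigoplus_i\tilde A\otimes S_i(B).$$
Let $\epsilon:S(W)\to A$ be the component with $i=0$, reduced modulo $p$.

Let $g_0$ be the automorphism of $S(\overline W)$ which fixes the $y_j$ and acts on $B$ as $g$ does on the quotient module $B$. By (\ref{eq:relbar}), $g$ acts on $S(\overline W)$ as
$$g=g_0(1+pD),\qquad D=\sum_jy_j\,\frac{\partial}{\partial z_j}.$$
Moreover $pD$ commutes with $g_0$. Hence $g^q=g_0^q$, and $g\equiv g_0$ modulo $p$.

Let $\phi:W\to S(W)$ be a $\ZZ P$-homomorphism, and let $\phi_i:W\to\tilde A\otimes S_i(B)$ be the induced components. Each $\phi_i$ commutes with $g^q$, and commutes with $g$ modulo $p$. Also $\phi_0(xw)=pD\phi_1(w)$ for $w\in W$. Since $b$ is a polynomial in $g^q$, we have $\phi_0(b\tau_j)=p^2\phi_0(\tau_j)=0$. The last relation in (\ref{eq:rel1}) therefore gives
\begin{equation}
\label{eq:Dphi}
\epsilon(\phi(y_j))\equiv D\phi_1(z_j)\pmod p.
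\end{equation}

As a $k[x]$-module, $B/pB=B_z\oplus B_\alpha\oplus B_\gamma$. The three summands are free over $k[x]/(x)$, $k[x]/(x^q)$ and $k[x]/(x^e)$, on the $z_j$, $\alpha_j$ and $\gamma_j$ respectively. Expand $\phi_1$ in the monomials in the $y_j$. In view of (\ref{eq:Dphi}), rigidity follows on applying the next Lemma to each coefficient.

\begin{sublem}
\label{lem:scalar}
Let $\psi:W\to B$ be an additive map which commutes with $g^q$, and commutes with $g$ modulo $p$. There is $\lambda\in k$ such that, for all $j$, the $B_z$-component of $\psi(z_j)$ modulo $p$ is $\lambda z_j$.
\end{sublem}

\begin{proof}
For $w\in pB$ we write $w/p$ for the corresponding element of $B/pB$. By (\ref{eq:relbar}) and the identity $b=p^2+ab'$, we have $bB\subset pB$ and
\begin{equation}
\label{eq:b}
bz_j=0,\qquad b\alpha_j/p=x^{e-1}\gamma_{j+1},\qquad b\gamma_j/p=u_j+x\alpha_j.
\end{equation}
By (\ref{eq:rel1}), $x\psi(z_j)\equiv-b\psi(\tau_j)\equiv0$ modulo $p$. So
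\begin{equation}
\label{eq:socle}
\psi(z_j)\bmod p\;\in\;B_z\oplus x^{q-1}B_\alpha\oplus x^{e-1}B_\gamma.
\end{equation}
Let $\zeta:B_z\to B_z$ be the linear map sending $z_j$ to the $B_z$-component of $\psi(z_j)$. For $0\le i,j\le m$, let $c_{ij}\in k$ be the coefficient of the basis element $\gamma_i$ in $\psi(\gamma_j)$. Let $c'_{ij}\in k$ be the coefficient of $\alpha_i$ in $\psi(\alpha_j)$.

Applying $\psi$ to (\ref{eq:rel3}) gives
$$b\psi(\gamma_j)/p=\psi(u_j)+x\psi(\alpha_j)\quad\mbox{in }B/pB.$$
Compare the $B_z$-components, and then the coefficients of $x\alpha_i$. By (\ref{eq:b}), (\ref{eq:socle}) and the inequality $q-1\ge2$, we obtain
\begin{equation}
\label{eq:first}
\sum_ic_{ij}u_i=\zeta(u_j),\qquad c_{ij}=c'_{ij}.
\end{equation}

In $W$ we have $\nu z_{j+1}=qz_{j+1}+p\nu'y_{j+1}-b\nu'\tau_{j+1}$, and the middle term lies in $p^2W$. So applying $\psi$ to (\ref{eq:rel2}) shows that $a\psi(\alpha_j)\in pB$ and
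\begin{equation}
\label{eq:second}
a\psi(\alpha_j)/p=x^{q-1}\psi(\gamma_{j+1})-\frac qp\,\psi(z_{j+1})+b\psi(\nu'\tau_{j+1})/p.
\end{equation}
We project this equation to $B_\gamma/x^qB_\gamma$. Since $e-1\ge q$, the last two terms disappear by (\ref{eq:socle}) and (\ref{eq:b}). The right side becomes $x^{q-1}\sum_ic_{i,j+1}\gamma_i$, where $c_{i,m+1}=0$.

On the left, the $B_\gamma$-component of $\psi(\alpha_j)$ is killed by $x^q$, so it lies in $b'B_\gamma$. We can thus write
$$\psi(\alpha_j)=\sum_ih_i(x)\alpha_i+b'\gamma+z+pw.$$
Here $h_i(0)\equiv c'_{ij}$, the element $\gamma$ is a $\ZZ[x]$-combination of the $\gamma_i$, the element $z$ is a combination of the $z_i$, and $w\in B$. Now $az=0$, and $ab'\gamma/p=b\gamma/p$ lies in $B_z\oplus B_\alpha$, and $aw\equiv x^qw$ modulo $p$. None of these contributes to the projection. By (\ref{eq:relbar}), the left side of (\ref{eq:second}) becomes $x^{q-1}\sum_ic'_{ij}\gamma_{i+1}$.

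Since $c'_{ij}=c_{ij}$, we conclude that the matrix $(c_{ij})$ commutes with the shift $\gamma_j\mapsto\gamma_{j+1}$. Taking $j=0$ in (\ref{eq:first}) shows that $c_{i0}=0$ for $i>0$, because $u_0=0$ and $u_1,\ldots,u_m$ are independent. So $\gamma_0$ is an eigenvector of $(c_{ij})$, and it is a cyclic vector for the shift. Hence $(c_{ij})$ is a scalar $\lambda$, and (\ref{eq:first}) gives $\zeta=\lambda$.
\end{proof}

This completes the proof of Theorem \ref{thm:rigid}, and with it the proof of Theorem \ref{thm:bad}.

\begin{rem}
The cyclic group of order $8$ corresponds to $q=2$. In that case $x\alpha_i$ lies in the socle of $B_\alpha$, and the argument for the equality $c_{ij}=c'_{ij}$ breaks down. The argument of \S\ref{s:good} does not apply either, since an average of eight translations need not be integral. We do not know whether the conclusions of Theorem \ref{thm:good} hold for this group.
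\end{rem}

\end{document}
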